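\documentclass[11pt]{amsart}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Mon}[1]{\operatorname{Mon}\langle #1\rangle}
\newcommand{\rev}{^{\mathrm{rev}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On Word Hyperbolicity of Special Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely presented special monoid is shown to be word hyperbolic
exactly when its group of units is hyperbolic. The result extends to
one--relation monoids with torsion and fails for infinite
presentations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Duncan and Gilman~\cite{DG} call a monoid word hyperbolic if it has a
regular set of representatives whose multiplication table is
context--free. For groups this agrees with Gromov's
notion~\cite{Gi}. For monoids the class is much less well behaved. Its
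members need not be automatic~\cite{HKOT}, and it is not always
possible to choose the representatives uniquely~\cite{CM}.

A monoid is special if it has a presentation in which every relation
has the form $r=1$. Since the work of Adian~\cite{Ad} and
Makanin~\cite{Ma}, the basic question about any property of special
monoids has been whether it is governed by the group of units. We
settle this question for word hyperbolicity.

\begin{theorem}\label{special}
A finitely presented special monoid is word hyperbolic if and only if
its group of units is hyperbolic. In that case it has a regular set of
unique representatives which has a context--free multiplication table
and also gives an automatic structure.
\end{theorem}

The closest earlier result is due to Nyberg-Brodda~\cite{NB1}, who
obtained word hyperbolicity when the group of units is virtually free.
He did so by proving that the whole word problem is then
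context--free, which is false for every other group of units. Garreta
and Gray~\cite{GG} showed that hyperbolicity passes from the units to
the undirected Cayley graph, but for monoids that is a different
condition. Word hyperbolicity and automaticity of special monoids are
named in~\cite{NB2} as subjects of future work, and we know of no
published solution.

Now consider a presentation
\begin{equation}\label{border}
M=\Mon{A\mid \beta_1=\alpha,\ \ldots,\ \beta_k=\alpha}
\end{equation}
in which $k\ge1$ and $\alpha$ is a proper prefix and a proper suffix of
every $\beta_i$. Such a presentation determines a finitely presented
special monoid, its compression, which is defined in
Section~\ref{borders}. When $\alpha$ is empty the compression is $M$
itself.

\begin{theorem}\label{bordered}
Let $M$ be given by~\eqref{border}, and let $U$ be the group of units
of its compression. Then $M$ is word hyperbolic if and only if $U$ is
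hyperbolic. In that case the second assertion of Theorem~\ref{special}
holds for $M$.
\end{theorem}

Part (1) of the following corollary is a monoid version of the
hyperbolicity of one--relator groups with torsion. Part (2) uses the
recent solution of Gersten's conjecture in the preprint~\cite{OAI}.
Nothing else in this paper depends on that preprint.

\begin{corollary}\label{one}
\mbox{}
\begin{enumerate}
\item If $s$ is nonempty, $s\alpha$ begins with $\alpha$, and $n\ge2$,
then $\Mon{A\mid s^n\alpha=\alpha}$ is word hyperbolic and automatic.
In particular $\Mon{A\mid s^n=1}$ is.
\item A one--relation monoid which is special, or has an element of
finite order other than $1$, is of the form~\eqref{border}. It is word
hyperbolic if and only if $U$ has no Baumslag--Solitar subgroup.
\end{enumerate}
\end{corollary}

Finite presentation cannot be dropped from Theorem~\ref{special}.

\begin{theorem}\label{infinite}
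There is a finitely generated special monoid which has a hyperbolic
group of units and is not word hyperbolic. It is the monoid free
product of two word hyperbolic monoids.
\end{theorem}

Closure of word hyperbolicity under monoid free products is proved
in~\cite{NB3} under additional hypotheses on the factors.
Theorem~\ref{infinite} shows that some hypothesis is necessary.

\section{Background}\label{background}

Alphabets are finite, $\epsilon$ is the empty word, $w\rev$ is $w$
written backwards, and $\#$ is an extra letter. Relators are nonempty.

\subsection{Combings and Tables}

Let $\Sigma^*\to M$, $w\mapsto\ov w$, be a homomorphism onto a monoid.
A combing is a language $R\subset\Sigma^*$ which maps onto $M$. Its
table is
$$
T(R)=\set{x\#y\#z\rev\mid x,y,z\in R,\ \ov x\,\ov y=\ov z}.
$$
The monoid is word hyperbolic if $T(R)$ is context--free for some
$\Sigma$ and some regular combing $R$. A group has this property if and
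only if it is hyperbolic~\cite[Corollary 4.3]{DG}.

A regular combing gives an automatic structure if the relations
$$
\mu_m=\set{(x,z)\in R\times R\mid \ov x\,m=\ov z},\qquad m\in M,
$$
are accepted by synchronous automata. For this it suffices that each
$\mu_m$ be a rational relation on which $\big||x|-|z|\big|$ is
bounded~\cite{FS}.

\subsection{Transductions and Grammars}

Rational relations, also called transductions, are closed under
inversion, reversal, composition, and restriction to a product of
regular sets. They carry regular languages to regular languages and
context--free languages to context--free languages~\cite{Be}.

We allow a grammar to have, for each of its finitely many
nonterminals, a context--free set of right--hand sides. The language
generated is still context--free, because each such set can be
generated by an ordinary grammar with nonterminals of its own.

\begin{lemma}\label{transfer}
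Let $R\subset\Sigma^*$ be a regular combing of $M$ with context--free
table. Let $H$ be a monoid, $\varphi:H\to M$ an injective semigroup
homomorphism, and $\Delta^*\to H$ a homomorphism. Suppose
$\tau\subset\Sigma^*\times\Delta^*$ is rational,
$\ov x=\varphi(\ov y)$ for all $(x,y)\in\tau$, and $\tau(R)$ maps onto
$H$. Then $\tau(R)$ is a regular combing of $H$ with context--free
table.
\end{lemma}

\begin{proof}
If $(x_i,y_i)\in\tau$ for $i=1,2,3$, then $\ov{x_1x_2}=\ov{x_3}$ if and
only if $\ov{y_1y_2}=\ov{y_3}$. So $T(\tau(R))$ is the image of $T(R)$
under the rational relation
$\tau\cdot(\#,\#)\cdot\tau\cdot(\#,\#)\cdot\tau\rev$.
\end{proof}

Taking $H=M$ recovers the fact, proved in~\cite{DG}, that any finite
generating set may be used in the definition of word hyperbolicity.

\subsection{Hyperbolic Groups}\label{groups}

Let $U$ be a hyperbolic group, generated by an alphabet $B$ with formal
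inverses in which no letter represents $1$. Let $L\subset B^*$ be the
set of shortlex least representatives. It consists of geodesics,
contains $\epsilon$, and is closed under taking factors. It is regular
and gives an automatic structure~\cite{E+}.

\begin{lemma}\label{triangles}
For each $g\in U$ the language
$$
Q_g=\set{u\#v\#w\rev\mid u,v,w\in L,\ \ov u\,g\,\ov v=\ov w}
$$
is context--free.
\end{lemma}

\begin{proof}
By~\cite[Section 4]{Gi} the words $u\#v\#t$ with $u,v,t$ geodesic and
$\ov{uvt}=1$ form a context--free language. Inverting each letter of
$t$ and intersecting with $L\#L\#L\rev$ gives $Q_1$. Applying the
inverse of $\mu_g$ to the first field gives $Q_g$.
\end{proof}

\section{Invertible Factors}\label{factors}

Let $N$ be a special monoid on an alphabet $A$, possibly with
infinitely many relators, and let $U$ be its group of units. The facts
in this section go back to Adian~\cite{Ad}, Makanin~\cite{Ma}, and Otto
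and Zhang~\cite{OZ}. We prove them in the form we need.

A word is invertible if it represents a unit. If $xy$ and $yz$ are
invertible, then $\ov y$ has both a left and a right inverse, so $y$,
$x$ and $z$ are all invertible. Hence the union of two overlapping or
adjacent invertible factors of a word is invertible.

Call an occurrence of a letter in $w$ exposed if it lies in no
invertible factor of $w$. Cutting $w$ at its exposed letters
$a_1,\ldots,a_m$ gives
$$
w=u_0a_1u_1\cdots a_mu_m .
$$
The words $u_i$, which may be empty, are the blocks of $w$. They are
invertible by the previous paragraph.

\begin{lemma}\label{blocks}
Inserting a relator into a word does not change which of the old
letters are exposed. Two words are equal in $N$ if and only if they
have the same sequence of exposed letters and their corresponding
blocks are equal in $N$.
\end{lemma}

\begin{proof}
Compare $xy$ with $xry$, where $r$ is a relator. An invertible factor
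of $xy$ either survives in $xry$ or has $r$ inserted into it, and in
both cases it stays invertible. An invertible factor of $xry$ either
misses $r$ or has invertible union with $r$. In the second case
deleting $r$ from the union leaves an invertible factor of $xy$. This
proves the first assertion.

No letter of $r$ is exposed, so the insertion alters one block and does
not alter its value. The condition in the second assertion is therefore
necessary, and it is clearly sufficient.
\end{proof}

A piece is a nonempty invertible word with no nonempty proper
invertible prefix. A piece has no such suffix either, and every
invertible word is uniquely a product of pieces. If $axb$ is a piece
with $a,b\in A$, we call $x$ its interior.

\begin{lemma}\label{pieces}
If there are finitely many relators, then the interiors of pieces
represent only finitely many elements of $N$. The same is true of the
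pieces themselves, and $U$ is finitely generated.
\end{lemma}

\begin{proof}
Let $axb$ be a piece and $y$ a word representing its inverse. Transform
$axby$ into $\epsilon$ by insertions and deletions of relators, and
follow the two letters $a$ and $b$ until one of them is deleted.

Just before that deletion they enclose a word $x'$ obtained from $x$ by
insertions and deletions, so $\ov{x'}=\ov x$. An invertible word $ax'b$
is a piece exactly when its first letter is exposed in $ax'$. Hence
$ax'b$ is a piece by Lemma~\ref{blocks}.

Suppose the relator being deleted contained just one of $a$ and $b$.
Its overlap with $ax'b$ would be a nonempty proper invertible prefix or
suffix, which is impossible. So $x'$ is a factor of a relator. This
proves the first assertion, and the others follow.
\end{proof}

\section{Hyperbolic Units Imply a Context--Free Table}\label{forward}

Assume that $N$ is finitely presented and $U$ is hyperbolic, and choose
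$B$ and $L$ as in Section~\ref{groups}. For each $b\in B$ choose a word
$t_b$ over $A$ representing the inverse of $b$. Adding the generators
$b$ and the relators $bt_b$ leaves $N$ unchanged, so we may assume
$B\subset A$.

Let $C$ be the set of noninvertible letters of $A$, and let
$E\subset N$ be the finite set of elements represented by interiors of
pieces. Define
$$
R=\set{w\in A^*\mid \text{every block of $w$ lies in $L$}}.
$$

\begin{lemma}\label{combing}
$R$ is regular, is closed under taking factors, and maps bijectively
onto $N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{blocks}, replacing each block of a word by its
representative in $L$ gives a word of $R$, and no other word of $R$ has
the same value.

Exposed letters lie in $C$, and letters of $B$ are never exposed. So
$R$ consists of the words in $L(CL)^*$ in which no invertible factor
contains a letter of $C$. This description shows that $R$ is closed
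under taking factors.

Suppose $w\in L(CL)^*$ is not in $R$, and let $f$ be a shortest
invertible factor of $w$ containing a letter of $C$. By minimality $f$
is a piece $axb$ with $a,b\in C$ and $x\in R$. Since $\ov x\in E$ and
$R$ maps injectively, $f$ belongs to a finite set $F$ of invertible
words, independent of $w$, each containing a letter of $C$. Thus
$R=L(CL)^*-A^*FA^*$ is regular.
\end{proof}

The next lemma describes what happens at the junction of two words of
$R$.

\begin{lemma}\label{junction}
Let $x,y\in R$. There are factorizations $x=x_1c$ and $y=dy_1$ and a
word $w\in L$ such that $\ov w=\ov{cd}$, $x_1wy_1\in R$, and one of the
following holds.
\begin{enumerate}
\item $c,d\in L$.
\item $c=uac'$ and $d=d'bv$, where $u,v\in L$, $a,b\in C$,
$c',d'\in R$, and $ac'd'b$ is a piece.
\end{enumerate}
\end{lemma}

\begin{proof}
The junction of $x$ and $y$ lies in, or at an end of, exactly one block
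of $xy$. Let $cd$ be that block, divided at the junction.

Since $x,y\in R$, an invertible factor of $xy$ containing a letter of
$C$ must cross the junction. Every other block of $xy$ is therefore a
word over $B$ and a factor of $x$ or $y$, so it lies in $L$. Replacing
$cd$ by its representative $w\in L$ gives $x_1wy_1\in R$.

If $cd$ contains no letter of $C$, then (1) holds. Otherwise write $cd$
as a product of pieces. Any piece containing a letter of $C$ crosses
the junction, so there is exactly one such piece. Its first letter is
in $x$, its last is in $y$, and neither is invertible. This gives (2).
\end{proof}

Define a grammar with start symbol $S$ and further nonterminals $Z$ and
$Y_f$ for $f\in E$. In the productions below, $\sigma$ ranges over $A$
and $u,v,w$ range over $L$. The triple $(a,e,b)$ ranges over those
elements of $C\times E\times C$ for which $g=\ov a\,e\,\ov b$ is a
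unit. In the productions for $Y_f$ we require $x_1wy_1$ to be the
representative of $f$ in $R$.
$$
\begin{array}{lll}
S\to\sigma S\sigma, & Z\to\sigma Z\sigma,\quad Z\to\#, &\\[3pt]
S\to u\#vZw\rev, & Y_f\to x_1u\#vy_1
   & \text{if }\ov u\,\ov v=\ov w,\\[3pt]
S\to uaY_ebvZw\rev,\quad & Y_f\to x_1uaY_ebvy_1\quad
   & \text{if }\ov u\,g\,\ov v=\ov w.
\end{array}
$$
There are finitely many triples $(a,e,b)$, and for each $f$ there are
finitely many choices of $x_1,w,y_1$. So each set of right--hand sides
is the union of a finite set and finitely many transduction images of
languages $Q_g$. By Lemma~\ref{triangles} the grammar generates a
context--free language $D$.

Induction on derivations shows that every terminal word derived from
$Y_f$ has the form $x\#y$ with $\ov{xy}=f$. The words derived from $Z$
are the words $y_1\#y_1\rev$. It follows that every word of $D$ has the
form
\begin{equation}\label{shape}
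x_1c\,\#\,dy_1\,\#\,y_1\rev w\rev x_1\rev
\qquad\text{with }\ov{cd}=\ov w,
\end{equation}
and so records a true equation in $N$.

Conversely, if $x,y\in R$ and $\ov{xy}=f\in E$, then $Y_f$ derives
$x\#y$. To see this, apply Lemma~\ref{junction} and induct on $|xy|$.
In case (1) a single production suffices. In case (2) the element
$e=\ov{c'd'}$ lies in $E$, and $Y_e$ derives $c'\#d'$ by induction.

Now let $x\#y\#z\rev\in T(R)$ and apply Lemma~\ref{junction} once more.
Uniqueness gives $z=x_1wy_1$. The same two cases show that $S$ derives
$x_1c\#dZw\rev x_1\rev$, and hence the word~\eqref{shape}. Therefore
$T(R)=D\cap(R\#R\#R\rev)$ is context--free.

\begin{lemma}\label{automatic}
For each $m\in N$ the relation $\mu_m$ on $R$ is rational and has
bounded length difference.
\end{lemma}

\begin{proof}
By composition it suffices to treat $m=\ov\sigma$ with $\sigma\in A$.
Apply Lemma~\ref{junction} with $y$ the representative of $\ov\sigma$.

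If $\sigma$ is invertible, then $y\in L$ and case (1) occurs. The pairs
in $\mu_m$ have the form $(x_1u,x_1w)$ with $u,w\in L$ and
$\ov u\,\ov\sigma=\ov w$.

If $\sigma\in C$, then $y=\sigma$. Case (1) gives pairs $(x,x\sigma)$.
Case (2) gives pairs $(x_1uac',x_1w)$ with $u,w\in L$ and
$\ov u\,\ov{ac'\sigma}=\ov w$. Here $ac'\sigma$ is invertible,
$c'\in R$ and $\ov{c'}\in E$, so $ac'$ ranges over a finite set.

Every pair in $R\times R$ of one of these forms belongs to $\mu_m$.
Each form defines a rational relation with bounded length difference,
because $L$ is a geodesic automatic structure for $U$.
\end{proof}

This proves Theorem~\ref{special} apart from the necessity of
hyperbolicity, which is shown in Section~\ref{backward}.

\section{Relations with a Common Border}\label{borders}

Let $M$ be given by~\eqref{border} with $\alpha$ nonempty. We encode
$M$ in a special monoid by a form of the compression of
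Lallement~\cite{La} and Adian and Oganesian~\cite{AO}.

A return word is a nonempty word $x$ such that $\alpha$ occurs in
$x\alpha$ exactly twice, as a prefix and as a suffix. In any word, the
factor running from the start of one occurrence of $\alpha$ to the
start of the next is a return word. Conversely, let $t$ be a product of
return words. Induction on their number shows that $t\alpha$ begins
with $\alpha$, and that the occurrences of $\alpha$ in $t\alpha$ start
exactly at the beginnings of these return words and at the end of $t$.

Write $\beta_i=r_i\alpha$. Each $r_i$ is uniquely a product of return
words. Let $X$ be the finite set of return words which appear, and
regard $X$ as an alphabet and $r_i$ as a word over it. The compression
of $M$ is
$$
N_0=\Mon{X\mid r_1=1,\ \ldots,\ r_k=1}.
$$
Let $A'$ be a primed copy of $A$, and let $N$ have generators
$X\cup A'$ and the same relators. Relators contain no primed letters,
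so neither do invertible words. Erasing primed letters retracts $N$
onto $N_0$. Thus $N$ and $N_0$ have the same group of units $U$.

Let $\pi:(X\cup A')^*\to A^*$ spell out return words and remove primes.
An occurrence of some $x\in X$ in a word $w\in A^*$ is marked if it is
followed by $\alpha$. A marked occurrence runs from the start of one
occurrence of $\alpha$ to the start of the next, so distinct marked
occurrences are disjoint. Form $\kappa(w)$ by replacing each of them by
its letter in $X$ and priming the remaining letters. Then
$\pi\kappa(w)=w$. The set $K=\kappa(A^*)$ consists of the words
satisfying the following conditions.
\begin{itemize}
\item[(a)] If $xt$ is a suffix with $x\in X$, then $\pi(t)$ begins with
$\alpha$.
\item[(b)] If $t$ is a suffix beginning with a primed letter, then
$\pi(t)$ does not begin with $\pi(x)\alpha$ for any $x\in X$.
\end{itemize}
So $K$ is regular and closed under taking suffixes.

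\begin{lemma}\label{coding}
\mbox{}
\begin{enumerate}
\item Suppose $\pi(t_2)$ begins with $\alpha$, and let $s\in X^*$.
Whether $t_1st_2$ lies in $K$ is independent of $s$. The value of
$\pi(t_1st_2)$ in $M$ depends only on the value of $s$ in $N_0$.
\item Words $t,t'\in K$ are equal in $N$ if and only if $\pi(t)$ and
$\pi(t')$ are equal in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every suffix $s'$ of $s$ the word $\pi(s't_2)$ begins with
$\alpha$. Hence the occurrences of $\alpha$ starting in $\pi(t_1)$ or
in $\pi(t_2)$ are independent of $s$, and those starting in $\pi(s)$
start exactly at the letters of $s$. The marked occurrences are
therefore the letters of $s$ together with fixed occurrences inside
$\pi(t_1)$ and $\pi(t_2)$. This proves the first assertion. Inserting
$r_i$ into $s$ replaces an occurrence of $\alpha$ by $\beta_i$, which
proves the second.

(2) If $w=y\alpha z$, then $\kappa(w)=t_1t_2$ with $\pi(t_2)=\alpha z$,
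and (1) gives $\kappa(y\beta_iz)=t_1r_it_2$. So equality in $M$ implies
equality in $N$.

For the converse, fix a word over $X$ for each unit, choosing
$\epsilon$ for the identity. Replace the nonempty blocks of $t$ one at
a time by these fixed words. By (a) and (1) we remain in $K$, and the
element of $M$ spelled by the word does not change. Do the same to
$t'$. If $t$ and $t'$ are equal in $N$, the two resulting words
coincide by Lemma~\ref{blocks}.
\end{proof}

Assume $U$ is hyperbolic. Section~\ref{forward} gives a combing $R$ of
$N$ over $\Sigma=X\cup A'\cup B$. Let $\theta$ fix $X\cup A'$ and
replace each letter of $B$ by a word over $X$ with the same value. Map
$\Sigma^*$ onto $M$ by $\pi\theta$, and consider the regular language
$$
R_M=R\cap\theta^{-1}(K).
$$
The block replacement in the last proof shows that the representative
in $R$ of any word of $K$ lies in $R_M$. By Lemma~\ref{coding}(2),
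$R_M$ maps bijectively onto $M$.

Let $z_1,z_2\in R_M$, put $w_j=\pi\theta(z_j)$, and let $\ell$ be the
largest length of $\pi(x)\alpha$ for $x\in X$. Occurrences marked in
$w_1$ or $w_2$ stay marked in $w_1w_2$. For any other marked
occurrence $x$, the factor $\pi(x)\alpha$ crosses the junction. Such an
$x$ lies within $\ell$ letters of the junction, after all the marked
occurrences of $w_1$ and before all those of $w_2$. Since $\theta$
sends letters of $B$ to nonempty words over $X$, we obtain
$$
z_1=x_1h_1,\qquad z_2=h_2x_2,\qquad \kappa(w_1w_2)=\theta(x_1yx_2),
$$
where $h_1,h_2$ are primed words of length at most $\ell$, and
$y\in(X\cup A')^*$ satisfies $\pi(y)=\pi(h_1h_2)$.

There are finitely many such triples $(h_1,h_2,y)$. By
Lemma~\ref{coding}(2), $T(R_M)$ is the union over these triples of the
sets of words $x_1h_1\#h_2x_2\#z\rev$ such that
$$
x_1h_1,\ h_2x_2,\ z\in R_M,\qquad \theta(x_1yx_2)\in K,\qquad
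x_1yx_2=z\text{ in }N.
$$
The first two conditions are regular, and the first implies
$x_1,x_2,z\in R$. The words with $x_1,x_2,z\in R$ satisfying the third
are obtained from $T(R)$ by applying the inverse of $\mu_{\ov y}$ to
the first field and then inserting $h_1$ and $h_2$. This is a
transduction by Lemma~\ref{automatic}. Hence $T(R_M)$ is context--free.

Now hold $z_2$ fixed. The same description expresses right
multiplication by $z_2$ as a finite union of relations. Each deletes a
fixed suffix $h_1$ and applies the relation $\mu_{\ov{yx_2}}$ of $N$,
subject to regular restrictions. So right multiplication is rational
with bounded length difference, and $R_M$ gives an automatic structure.

\section{A Context--Free Table Implies Hyperbolic Units}\label{backward}

Let $M$ be given by~\eqref{border}, and suppose $R\subset A^*$ is a
regular combing with context--free table. Fix a finite automaton
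accepting $R$. We finish the proofs of Theorems~\ref{special}
and~\ref{bordered} by showing that $U$ is hyperbolic.

First let $\alpha$ be empty. For $g\in U$ choose a representative in
$R$ and an accepting path for it, and factor the word into pieces.
Replace each piece by a shortest word which has the same value and
labels a path between the same two states. The result still lies in $R$
and represents $g$. By Lemma~\ref{pieces} all the replacement words lie
in a finite set $\Delta$ of invertible words, independent of $g$.
Regard $\Delta$ as an alphabet, and let $\tau$ relate the spelling of
each word of $\Delta^*$ to that word. Lemma~\ref{transfer} shows that
$U$ is word hyperbolic, and hence hyperbolic.

Now let $\alpha$ be nonempty, and use the notation of
Section~\ref{borders}. Choose $n$ so that $e=\pi(r_1^n)$ is at least as
long as $\alpha$. Then $e$ begins with $\alpha$, and $e\alpha=\alpha$
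in $M$. By Lemma~\ref{coding}(1) there is a well--defined map
$$
\varphi:U\to M,\qquad \varphi(g)=\ov{\pi(s)e}
\quad\text{for any $s\in X^*$ representing $g$}.
$$
The word $\pi(s)e$ begins with $\alpha$, so $e\pi(s)e=\pi(s)e$ in $M$.
Hence $\varphi$ is a semigroup homomorphism. Moreover
$\varphi(g)\ov\alpha=\ov{\pi(s)\alpha}$, and $\kappa(\pi(s)\alpha)$ is
$s$ followed by the primed copy of $\alpha$. So $\varphi$ is injective
by Lemma~\ref{coding}(2).

Write $\kappa(e)=u_0q$, where $u_0$ is the first block. The word
$\pi(q)$ begins with $\alpha$: it equals $e$ if $u_0$ is empty, and
otherwise (a) applies. Let $m\in M$ be its value.

Let $w\in R$ represent $\varphi(g)$, and let $s$ be as above. By
Lemma~\ref{coding}, $\kappa(w)$ equals $su_0q$ in $N$. The exposed
letters of $u_0q$ remain exposed in $su_0q$. Indeed an invertible
factor meeting $s$ has invertible union with $s$, and removing $s$ from
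the union leaves an invertible prefix of $u_0q$. Lemma~\ref{blocks} now
gives $\kappa(w)=tq_1$, where $t\in X^*$ represents $g\,\ov{u_0}$ and
$q_1$ equals $q$ in $N$. Both $q$ and $q_1$ lie in $K$, so $\pi(q_1)$
represents $m$.

Fix an accepting path for $w=\pi(t)\pi(q_1)$. Replace each piece of $t$
by a shortest word over $X$ with the same value in $N_0$ whose spelling
joins the same two states. Replace $\pi(q_1)$ by a shortest word
representing $m$ which joins the same two states. The new word lies in
$R$, and by Lemma~\ref{coding}(1) it still represents $\varphi(g)$.

Thus there are a finite set $\Delta\subset X^*$ of invertible words and
a finite set $\Pi$ of words representing $m$ such that every element of
$\varphi(U)$ has a representative in $R\cap\pi(\Delta^*)\Pi$. Add to
the alphabet $\Delta$ a letter $c$ representing $\ov{u_0}^{\,-1}$. The
rational relation
$$
\tau=\set{(\pi(\delta_1\cdots\delta_j)\rho,\ \delta_1\cdots\delta_jc)
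\mid j\ge0,\ \delta_i\in\Delta,\ \rho\in\Pi}
$$
satisfies the hypotheses of Lemma~\ref{transfer}. Again $U$ is
hyperbolic.

\section{One Relation}

We prove Corollary~\ref{one}. Let $r=p_1\cdots p_j$ be the
factorization of $r$ into pieces in $\Mon{X\mid r=1}$. By a theorem of
Adian~\cite{Ad}, the group of units has a group presentation with one
generator for each distinct $p_i$ and the single relator
$p_1\cdots p_j$. So $U$ is a one--relator group whenever $k=1$
in~\eqref{border}.

In part (1) the compression has the form $\Mon{X\mid s^n=1}$. This is
clear if $\alpha$ is empty, and otherwise it holds because $s$ is a
product of return words. The word $s$ is invertible in the compression,
so Adian's relator is an $n$-th power. By Newman's spelling
theorem~\cite{Ne}, a one--relator group whose relator is a proper power
has a Dehn presentation and is therefore hyperbolic. Now apply
Theorem~\ref{bordered}.

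For part (2), Lallement~\cite{La} proved that if a one--relation monoid
has an element other than $1$ generating a finite subsemigroup, then
one side of the relation is a proper prefix and suffix of the other. So
Theorem~\ref{bordered} applies. Hyperbolic groups contain no
Baumslag--Solitar group, and by~\cite{OAI} a finitely generated
one--relator group containing no Baumslag--Solitar group is hyperbolic.

\section{Infinitely Many Relations}

It remains to prove Theorem~\ref{infinite}. Our first factor is of the
kind used for counterexamples by Cain and Maltcev~\cite{CM}. Let
$$
P=\Mon{a,b,c,d\mid ca^nb^nd=1\ (n\ge1)}.
$$
The relators form a context--free language, and distinct occurrences of
relators never overlap. Deleting them is therefore a confluent
context--free monadic rewriting system. A monoid presented by such a
system is word hyperbolic~\cite[Theorem 3.1]{CM}.

No nonempty irreducible word $f$ is invertible in $P$. For if $ff'$
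reduces to $\epsilon$, then $f$ begins with $c$. If $f'f$ also reduces
to $\epsilon$, consider the step which deletes the last $c$ of $f$. No
letter to its right has been deleted earlier, so the relator deleted at
that step is a factor of $f$, a contradiction.

Let $H$ be the fundamental group of a closed surface of genus two, with
a finite special presentation on an alphabet $B$. The monoid free
product $M=P*H$ is special on $A=B\cup\set{a,b,c,d}$. A reduced product
in a free product is a unit only if each of its factors is, so the
group of units of $M$ is $H$. Let $\eta:M\to H$ be the retraction.

Suppose $M$ has a combing $R\subset A^*$ which has a context--free
table and is accepted by an automaton with $n$ states. Choose $e\in R$
representing $1$. Then
$$
W=\set{x\in R\mid\ov x=1}=\set{x\mid x\#e\#e\rev\in T(R)}
$$
is context--free.

Put $z=ca^nb^{n+n!}d$. Given letters $h_1,\ldots,h_k\in B$, consider
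the word $h_1zh_2z\cdots h_kz$. A factor of it containing a letter
outside $B$ projects to a nonempty irreducible word in $P$ and so is
not invertible. Thus its exposed letters are exactly those of the
copies of $z$. By Lemma~\ref{blocks}, a word of $R$ with the same value
has the same exposed letters, and each of its blocks represents $1$ or
the corresponding $h_i$.

Fix an accepting path for such a word. Replace each block by a shortest
word with the same value joining the same two states. These words have
length at most some $\ell\ge1$ which depends only on the automaton.

In each copy of $z$, consider the $n+1$ states reached just before its
letters $a$ and just before its first $b$. Two of them agree. The loop
between them reads $p$ of the letters $a$, with $1\le p\le n$, together
with words representing $1$. Traverse this loop $n!/p$ additional
times. That copy of $z$ now represents $ca^{n+n!}b^{n+n!}d=1$. Doing
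this in every copy produces a word $x\in R$ with
$\ov x=\ov{h_1\cdots h_k}$.

Let $\tau$ be the submonoid of $A^*\times B^*$ generated by the pairs
$(u,h)$ with $|u|\le\ell$, $h\in B\cup\set\epsilon$ and
$\eta(\ov u)=\ov h$. It is rational, and it contains
$(x,h_1\cdots h_k)$. So $\tau(W)$ contains every word over $B$
representing $1$ in $H$, and applying $\eta$ shows that it contains no
others. Hence $H$ has context--free word problem and is virtually
free~\cite{MS,Du}. A closed surface group of genus two is not virtually
free, so $M$ is not word hyperbolic.

\end{document}
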